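\documentclass[10pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Sharp ill-posedness of the BGK model]{Sharp ill-posedness of the Boltzmann-BGK model below the exponential class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee, Park and Yun showed that a solution of the BGK model can instantly leave a space with weight $e^{\alpha|v|^\beta}$. In this paper, we determine how much velocity decay can be lost, up to a constant factor in the exponent. We give two ill-posedness scenarios, both starting from smooth initial data supported in $|v|\le 1$. In the first, which takes place in an arbitrarily small ball of the torus or of the whole space, every solution instantly loses the weight $|v|^{a\log|v|/\log\log|v|}$ for large $a$. In the second, on the whole space, every solution instantly loses the much weaker weight $|v|^{a\log\log|v|/\log\log\log|v|}$ for large $a$. In particular, a single datum loses all stretched exponential moments at once. Both scales are optimal: for small $a$, the first moment on the torus and the second on the whole space stay finite for every solution with rapidly decaying data. The mechanism is a cascade in which fast particles heat a cold rarefied gas, which then emits faster particles.
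\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The BGK model and its mild solutions}
The BGK model \cite{BGK} replaces the collision operator of the Boltzmann equation by relaxation toward a local equilibrium. With unit relaxation time, it reads
\begin{equation}\label{BGK}
\partial_tf+v\cdot\nabla_xf=\M(f)-f,\qquad f(0,x,v)=f_0(x,v).
\end{equation}
Here $v\in\R^N$ with $N\ge1$, and $x\in\Omega$, where $\Omega$ is $\R^N$ or $\T^N=\R^N/\mathbb Z^N$. The local Maxwellian is
\[
\M(f)=\frac{\rho}{(2\pi T)^{N/2}}\exp\Big(-\frac{|v-u|^2}{2T}\Big),
\]
and the density $\rho$, the bulk velocity $u$, the temperature $T$ and the mean square speed $E$ are given by
\[
(\rho,\rho u,\rho E)=\int_{\R^N}(1,v,|v|^2)f\,dv,\qquad E=|u|^2+NT.
\]
Where $\rho=0$, we set $u$, $T$, $E$ and $\M(f)$ equal to zero. The functions $f$ and $\M(f)$ have the same mass, momentum and energy at each $(t,x)$.

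By a \emph{solution} on $[0,t_*]$, where $0<t_*<\infty$, we mean a measurable $f\ge0$ such that $\iint(1+|v|^2)f(t)\,dxdv$ is bounded on $[0,t_*]$ and, for every $t$ and almost every $(x,v)$,
\begin{equation}\label{mild}
f(t,x,v)=e^{-t}f_0(x-tv,v)+\int_0^te^{-(t-\tau)}\M(f)(\tau,x-(t-\tau)v,v)\,d\tau.
\end{equation}

We recall two existence results. On $\R^N$, Perthame \cite{P} obtained a global solution whenever $\iint(1+|x|^2+|v|^2+|\log f_0|)f_0<\infty$. On $\T^N$, suppose that $(1+|v|^l)f_0$ is bounded for some $l>N+2$ and that $\int f_0(x-tv,v)\,dv$ has a positive lower bound. Then Perthame and Pulvirenti \cite{PP} obtained a global solution satisfying
\begin{equation}\label{PPbound}
\|(1+|v|^l)f(t)\|_{L^\infty_{x,v}}\le e^{C_lt}\|(1+|v|^l)f_0\|_{L^\infty_{x,v}},
\end{equation}
and proved that it is unique in this weighted class.

For existence alone, the lower bound can be dropped. Indeed, solve the problem with data $f_0+\nu e^{-|v|^2}$ and let $\nu\to0$. By \eqref{PPbound} and the averaging lemma \cite{GLPS}, a subsequence converges weakly and its moments $(\rho,\rho u,\rho E)$ converge almost everywhere. The limit has $T>0$ wherever $\rho>0$, so the Maxwellians converge in $L^1$, and we can pass to the limit in \eqref{mild}.

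Throughout the paper, $X$ denotes any one of the mixed spaces $L^p_xL^q_v$ or $L^q_vL^p_x$ with $1\le p,q\le\infty$. We write $B_r=\{|x|\le r\}$, $\langle v\rangle=(1+|v|^2)^{1/2}$ and $s_+=\max\{s,0\}$.

\subsection{Two cascade scenarios for the BGK model}
Estimate \eqref{PPbound} says that polynomial decay in $v$ persists. Lee, Park and Yun \cite{LPY} discovered that exponential decay need not. Let
\[
w_{\alpha,\beta,\delta}(v)=(1+|v|^2)^\delta e^{\alpha|v|^\beta}.
\]
For $\Omega=\R^N$, $0<\alpha'\le\alpha$, $0<\beta\le2$ and $\delta\ge0$, they constructed data with $\|w_{\alpha,\beta,\delta}f_0\|_X$ small and $\|w_{\alpha',\beta,\delta}f(t)\|_X=\infty$ for $t>0$ \cite[Theorem 1.2]{LPY}. Their data depend on the weight and have unbounded velocity support, and the temperature tends to infinity as $|x|\to\infty$ already at $t=0$. Recently, Lee, Park, Son and Yun \cite{LPSY} obtained an analogue in a half-space, driven by inflow data, for tangential weights with $1\le\beta\le2$. In both theorems the coefficient $\alpha$ may be lowered in the conclusion, while the exponent $\beta$ is unchanged.

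These results leave open whether some stretched exponential moment always survives, and whether the loss can occur for smooth data, for bounded velocities, or on the torus. More generally, they do not locate the threshold between polynomial and exponential weights. We show that the threshold is close to the polynomial class and depends on the domain. It is described by
\begin{equation}\label{Lambda}
\Lambda_{\T}(v)=\frac{L^2}{\log L},\qquad \Lambda_{\R}(v)=\frac{L\log L}{\log\log L},\qquad\text{where }L=\max\{20,\log|v|\}.
\end{equation}
In both cases $\Lambda/L$ increases to infinity with $L$. We write $\Lambda(V)$ for the value at $|v|=V$.

\subsubsection{Ill-posedness from a small ball}
The first scenario is local in space. It is not affected by the initial datum outside a prescribed ball.

\begin{theorem}[local ill-posedness for the BGK model]\label{thm:1}
Let $N\ge1$, let $\Omega=\T^N$ or $\R^N$, and let $U\subset\Omega$ be an open ball. There exists a non-negative $f_0\in C_c^\infty(U\times\R^N)$, supported in $|v|\le1$, such that the following statements hold for all $a>480$ and all $X$.
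\begin{enumerate}
\item Every solution $f$ on $[0,t_*]$ whose initial datum agrees with $f_0$ on $U\times\R^N$ satisfies
\[
\big\|e^{a\Lambda_{\T}}f(t)\big\|_X=\infty\qquad\text{for all }0<t\le t_*.
\]
In particular, $\|w_{\alpha,\beta,\delta}f(t)\|_X=\infty$ for all $\alpha,\beta>0$ and $\delta\ge0$.
\item If $\Omega=\T^N$, the unique Perthame--Pulvirenti solutions $f^\nu$ with data $f_0+\nu e^{-|v|^2}$ satisfy
\[
\lim_{\nu\to0^+}\big\|e^{a\Lambda_{\T}}f^\nu(t)\big\|_X=\infty\qquad\text{for all }t>0.
\]
\end{enumerate}
\end{theorem}

\subsubsection{Ill-posedness in the whole space}
In the whole space there is room for a much longer cascade, and much more decay is lost.

\begin{theorem}[whole-space ill-posedness for the BGK model]\label{thm:2}
Let $N\ge1$ and $\Omega=\R^N$. There exists a non-negative Schwartz function $f_0$, supported in $|v|\le1$, such that every solution $f$ on $[0,t_*]$ with initial datum $f_0$ satisfies
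\[
\big\|e^{a\Lambda_{\R}}f(t)\big\|_X=\infty
\]
for all $0<t\le t_*$, all $a>6000N$ and all $X$.
\end{theorem}

\begin{remark}
(1) Global solutions with these data exist by Section 1.1. Since $\M(cf)=c\M(f)$, the data can be multiplied by any $c>0$, so they can be taken arbitrarily small. Thus either theorem gives the conclusion of \cite[Theorem 1.2]{LPY}, with one profile serving for all values of the parameters.

(2) The solution in \cite{LPY} is unique in a class defined by bounds on its macroscopic fields. Our data contain vacuum, and we do not prove uniqueness for them. Instead, the conclusions hold for every solution. Theorem \ref{thm:1} (2) shows that the solution map is also unbounded in the class where uniqueness is known.
\end{remark}

As in \cite{LPY}, the loss of decay comes from high temperatures. Here, however, the initial temperature is at most $1$, so high temperatures must be created by the flow. When a beam of speed $r$ crosses a gas at rest of comparable density, the mixture has temperature of order $r^2$. Its Maxwellian emits a weaker but faster beam, and the process repeats. This is reminiscent of the acceleration of a shock wave in a gas of decreasing density \cite{S}. The difficulty is that we have no stability theory near vacuum with which to predict the density of the beam. We therefore let the density of the gas at rest oscillate rapidly through all relevant values, and show that any beam must meet a matching density somewhere.

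\subsection{Comparison with moment propagation and with the Boltzmann equation}
The next theorem shows that both scales in \eqref{Lambda} are optimal.

\begin{theorem}[moment propagation below the threshold]\label{thm:3}
Let $N\ge1$, and let $(\Omega,\Lambda,a_*)$ be $(\T^N,\Lambda_{\T},\frac12)$ or $(\R^N,\Lambda_{\R},2)$. Suppose that $e^{a_0\Lambda}f_0\in L^1_{x,v}$ for some $a_0>0$. Then every solution on $[0,t_*]$ with initial datum $f_0$ satisfies
\[
\sup_{0\le t\le t_*}\big\|e^{a\Lambda}f(t)\big\|_{L^1_{x,v}}<\infty\qquad\text{for all }0<a<\min\{a_0,a_*\}.
\]
\end{theorem}

\begin{remark}
(1) Consider the supremum of those $a$ for which $e^{a\Lambda}f(t)\in L^1_{x,v}$ for all solutions with Schwartz data of bounded velocity support. By Theorems \ref{thm:1}, \ref{thm:2} and \ref{thm:3}, it lies in $[\frac12,480]$ on $\T^N$ and in $[2,6000N]$ on $\R^N$. We do not determine its exact value.

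(2) Our data are bounded and have bounded velocity support. Hence, for $N\ge3$, the cutoff Boltzmann equation with the same data preserves any Gaussian weight for a short time \cite[Theorem 1.4]{LPY}. The discrepancy between the two equations found in \cite{LPY} therefore extends to almost polynomial weights.
\end{remark}

The propagation of each fixed polynomial moment is classical \cite{P,PP}. For Theorem \ref{thm:3} we follow the dependence on the order of the moment and then optimize, in the spirit of Bobylev's work on the homogeneous Boltzmann equation \cite{B}. The improvement on the torus comes from the rapid equidistribution of a hot Maxwellian under free transport.

\medskip
\noindent\textbf{Organization.} Section 2 collects basic facts on mild solutions and Maxwellians. In Section 3, we define the building block of the initial data and prove technical lemmas for it. Section 4 establishes the cascade and proves Theorems \ref{thm:1} and \ref{thm:2}. Section 5 contains the proof of Theorem \ref{thm:3}, and is independent of Sections 3 and 4.

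\section{Basic estimates for the relaxation operator}

We will use the equation with a general collision frequency $0<\eps\le1$:
\begin{equation}\label{BGKe}
\cD F=\eps(\M(F)-F),\qquad \cD=\partial_t+v\cdot\nabla_x.
\end{equation}
For $t'\le t$, its mild form gives
\begin{equation}\label{Duh}
F(t,x,v)=e^{-\eps(t-t')}F(t',x-(t-t')v,v)+\eps\int_{t'}^te^{-\eps(t-\tau)}\M(F)(\tau,x-(t-\tau)v,v)\,d\tau.
\end{equation}
Both terms are non-negative. We say that the second consists of the particles \emph{emitted} during $[t',t]$.

Let $g$ be a mild solution of $\cD g=\eps(\M(F)-g)$, for instance $g=F$. Let $\phi(t,x,v)$ be Lipschitz in $(t,x)$ for each $v$. The product rule along characteristics and Fubini's theorem give
\begin{equation}\label{weak}
\iint\phi g\,dxdv\Big|_0^t=\int_0^t\!\!\iint\big\{(\cD\phi)g+\eps\phi(\M(F)-g)\big\}\,dxdvd\tau,
\end{equation}
provided that each term is absolutely integrable.

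Our solutions are only assumed to have finite energy, so we work with truncated moments. For an integer $k\ge1$ and $A>0$, let
\[
\Psi_{k,A}(y)=k\int_0^y\min\{s,A\}^{k-1}\,ds,\qquad y\ge0.
\]
This function is convex, increasing and Lipschitz, and it increases to $y^k$ as $A\to\infty$. A change of variable shows that
\begin{equation}\label{dil}
\Psi_{k,A}(\lambda y)\le\lambda^k\Psi_{k,A}(y)\qquad\text{for }\lambda\ge1.
\end{equation}
Below, $Z$ is a standard Gaussian vector in $\R^N$, so that $\M(f)/\rho$ is the density of $u+\sqrt TZ$. Since $\mathbb EZ_1^{2k}=1\cdot3\cdots(2k-1)\le k^k$, Minkowski's inequality gives
\begin{equation}\label{gauss}
\mathbb E|Z|^{2k}\le(Nk)^k,\qquad\mathbb E\big(1+|Z|^2/N\big)^k\le(k+1)^k.
\end{equation}

\begin{lemma}\label{lem:Psi}
Let $f(v)\ge0$ have finite mass and energy, and let $\Psi=\Psi_{k,A}$. Then
\[
\int\Psi(|v|^2)\M(f)\,dv\le(k+1)^k\rho\,\Psi(E)\le(k+1)^k\int\Psi(|v|^2)f\,dv.
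\]
\end{lemma}
\begin{proof}
By the Cauchy--Schwarz inequality, $|u+\sqrt TZ|^2\le E(1+|Z|^2/N)$. The first bound now follows from \eqref{dil} and \eqref{gauss}. The second is Jensen's inequality.
\end{proof}

\section{Technical lemmas for the cascade}

\subsection{The building block}
Let $n$ be a large integer, and put
\begin{equation}\label{param}
\gamma=\frac1{50N},\qquad\eps=e^{-n},\qquad Q=\frac{10n}{\log n},\qquad k=\lfloor\sqrt n\rfloor.
\end{equation}
We take any $J$ with $n/2\le J\le\eps^{-\gamma}$, and set
\[
R=e^J,\qquad\theta=\eps R^{-3Q/k}.
\]

In Sections 3 and 4, $c$ and $C$ denote positive constants depending only on $N$. We always assume that $n$ is large in terms of $N$, and all estimates are uniform in $J$. We write
\[
A_1\lesssim A_2\qquad\text{if}\qquad A_1\le C^QA_2.
\]
Fixed powers of $n$ are absorbed by this notation, while $C^Q=\eps^{-o(1)}$. Thus a gain of any fixed positive power of $\eps$ outweighs the implied constants. We also note that
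\begin{equation}\label{rel}
n^{Q/2}=\eps^{-5},\qquad(k+1)^k\le2^Q,\qquad R\ge\eps^{-1/2}.
\end{equation}

Fix $\zeta\in C_c^\infty(\{|x|<1\})$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{1/2}$. We define a seed $S$ and a cold gas $D$ by
\begin{equation}\label{block}
\begin{gathered}
S(x,v)=\zeta\Big(\frac x4\Big)\zeta(v),\qquad
D(x,v)=\Big\{\zeta\Big(\frac x{2R}\Big)-\zeta\Big(\frac x{20}\Big)\Big\}\sigma(x)\frac{\zeta(v/\theta)}{\theta^N\int\zeta},\\
\sigma(x)=\exp\big(3QJ\sin(\eps^{-11\gamma}\log|x|)\big).
\end{gathered}
\end{equation}
Both are smooth and non-negative. The cold gas is supported in $10\le|x|\le2R$, and its density equals $\sigma$ on $20\le|x|\le R$. We have
\begin{equation}\label{sigma}
R^{-3Q}\le\sigma\le R^{3Q},\qquad|\nabla\log\sigma(x)|\lesssim\eps^{-12\gamma}|x|^{-1}.
\end{equation}

Let $F\ge0$ be a mild solution of \eqref{BGKe} on $[0,J]\times\R^N\times\R^N$ whose mass and energy on each ball are bounded in time. We call $F$ \emph{admissible} if
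\begin{equation}\label{adm}
F(0)=S+D+P\quad\text{on }B_{2R}\times\R^N,\qquad P\ge0,\qquad\int_{B_{2R}}\!\int(1+|v|^2)P\,dvdx\le R^{-2Q}.
\end{equation}
The datum is not prescribed outside $B_{2R}$. In the rest of this section, $F$ is admissible, $\rho,u,T,E$ are its macroscopic fields, and we assume that
\begin{equation}\label{H}
\int_{B_{2R}}\int_{|v|\ge\sqrt R}|v|^3F(t)\,dvdx\le R^{-Q-1}\qquad\text{for all }0\le t\le J.
\end{equation}
We will see in Section 4 that this assumption is contradictory.

\subsection{A weighted energy}
We modify the kinetic energy so that it almost vanishes on the cold gas:
\[
W(v)=\frac{\Psi_{k,\eps^2}(|v|^2)}{k\eps^{2k-2}}=\int_0^{|v|^2}\min\{1,s/\eps^2\}^{k-1}\,ds.
\]
From the definition, Lemma \ref{lem:Psi} and \eqref{rel}, we have
\begin{equation}\label{W}
(|v|-\eps)_+^2\le W\le|v|^2,\qquad\int W\M(F)\,dv\le2^Q\int WF\,dv,\qquad\iint WD\,dxdv\le R^{-2Q}.
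\end{equation}
The last bound holds because $W\le R^{-6Q}$ for $|v|\le\theta$ and $D$ has mass at most $CR^{3Q+N}$. Note also that $W\ge|v|^2/2$ for $|v|\ge1$. With $|z|=\max\{|x|,|v|\}$, we define
\[
Y(t)=\int_{B_R}\int\min\{|z|,R\}^Q\,WF(t)\,dvdx.
\]

The first lemma shows that, under \eqref{H}, the exterior of $B_{2R}$ has little influence.

\begin{lemma}\label{lem:loc}
For $0\le t\le J$,
\[
\int_{B_R}\rho(t)\,dx\le R^{4Q},\qquad\int_{B_R}\int WF(t)\,dvdx\le C,\qquad\int_{B_R}\int\one_{|z|\ge R^{2/3}}WF(t)\,dvdx\le R^{-Q}.
\]
In particular, $Y(t)\le CR^Q$.
\end{lemma}
\begin{proof}
Let $d_1(x)=2R-|x|$ and $d_2(x)=\min\{2R-|x|,|x|-4\}$, and set
\[
\chi_i(t,x)=\min\big\{1,(d_i(x)-\sqrt R\,t)_+\big\}.
\]
Then $\cD\chi_i\le(|v|-\sqrt R)_+\one_{B_{2R}}(x)$. For $t\le J=\log R$, we have $\chi_1=1$ on $B_R$ and $\chi_2=1$ on $R^{2/3}\le|x|\le R$.

Take $\phi=\chi_1$ in \eqref{weak}. The relaxation term vanishes, and the transport term is at most $JR^{-Q-1}$ by \eqref{H}. This proves the first bound. Next take $\phi=\chi_iW$. By \eqref{H}, \eqref{W} and Gr\"onwall's inequality,
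\[
\iint\chi_iWF(t)\,dxdv\le e^{\eps2^QJ}\Big(\iint\chi_i(0)WF(0)\,dxdv+JR^{-Q-1}\Big).
\]
The exponential factor is at most $2$. The initial integral is at most $C$ for $i=1$, which proves the second bound. For $i=2$ it is at most $2R^{-2Q}$, since $\chi_2S=0$. Adding the contribution of $|v|\ge R^{2/3}$, which is controlled by \eqref{H}, gives the third bound.
\end{proof}

The next lemma measures the gain produced by a hot region.

\begin{lemma}\label{lem:emit}
Let $0\le t\le J$ and $s\ge n^{-1/2}$. Suppose that $T\ge s^2$ and $E\le R^{3/2}$ on a measurable set $G\subset[(t-1)_+,t]\times B_{R/2}$. Then
\[
Y(t)\ge\frac14\,\eps^{-3}s^{Q+2}\iint_G\rho\,dxd\tau.
\]
\end{lemma}
\begin{proof}
At a point of $G$, choose coordinates in which $u=(|u|,0,\dots,0)$. The event $\{Z_1\ge\sqrt n,\ |Z|\le2\sqrt n\}$ has probability at least $ce^{-(\sqrt n+2)^2/2}\ge\eps$. On this event, $v=u+\sqrt TZ$ satisfies
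\[
1\le s\sqrt n\le|v|\le3\sqrt n\,R^{3/4}\le R/2.
\]
Particles emitted with these velocities are in $B_R$ at time $t$. Therefore \eqref{Duh} gives
\[
Y(t)\ge\eps e^{-\eps}\cdot\eps\cdot\frac12(s\sqrt n)^{Q+2}\iint_G\rho\,dxd\tau,
\]
and we conclude by \eqref{rel}.
\end{proof}

We compare $Y$ with the smallest multiple of $\eps^{-t}$ that lies above it:
\[
\overline Y(t)=\eps^{-t}\sup_{0\le\tau\le J}\eps^\tau Y(\tau)\ \ge\ Y(t).
\]
The only role of the seed is to make $\overline Y$ much larger than $Y(0)$.

\begin{lemma}\label{lem:seed}
For $0\le t\le J$, we have $\overline Y(t)\gtrsim\eps^{-2-t}$ and $Y((t-1)_+)\le\eps\overline Y(t)$.
\end{lemma}
\begin{proof}
Let $\chi=\min\{1,(3-|x|-\eps t)_+\}$. By \eqref{W},
\[
\cD(\chi^2)\le2\chi\,(|v|-\eps)_+\le\chi^2+W\one_{B_3}(x).
\]
Since $D=0$ for $x\in B_3$, \eqref{weak}, Lemma \ref{lem:loc} and Gr\"onwall's inequality give $\int_{B_1}\rho(t)\,dx\le C$ for $t\le1$. As $|v|^2\le2W+2$, we also have $\int_{B_1}\rho E\,dx\le C$. Hence $\rho+\rho E\le C$ on a set $G$ which fills at least half of $[0,1]\times B_1$.

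On $[0,1]\times B_1$, the first term in \eqref{Duh} gives $F\ge e^{-1}\one_{|v|\le1/2}$. Thus $\rho\ge c$ and $\rho T\ge c$ there, so that $T\ge c$ and $E\le C$ on $G$. Lemma \ref{lem:emit} yields $Y(1)\gtrsim\eps^{-3}$, which proves the first claim.

For $t\ge1$, the second claim follows from $\overline Y(t-1)=\eps\overline Y(t)$. For $t<1$, it follows from the first claim, because $Y(0)\lesssim1$ by \eqref{adm} and \eqref{W}.
\end{proof}

Finally, we bound the mass of fast particles and show that slow particles carry little energy.

\begin{lemma}\label{lem:tail}
For $0\le t\le J$ and $2\le s\le R/2$,
\begin{align}
\int_{B_R}\int_{|v|\ge s}F(t)\,dvdx+\int_{B_R}\rho(t)\one_{E\ge s^2}\,dx&\lesssim\overline Y(t)s^{-Q-2},\label{fast}\\
\int_{s\le|x|\le R/2}\int_{|v|\le s/2}WF(t)\,dvdx&\lesssim\eps\overline Y(t)s^{-Q}.\label{slow}
\end{align}
\end{lemma}
\begin{proof}
Where $E\ge s^2$, we have $\frac34\rho s^2\le\int_{|v|\ge s/2}|v|^2F\,dv$. So both terms in \eqref{fast} are bounded by $Cs^{-2}\int_{B_R}\int_{|v|\ge s/2}WF\le Cs^{-2}(s/2)^{-Q}Y(t)$.

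For \eqref{slow}, apply \eqref{Duh} with $t'=(t-1)_+$. The backward characteristics involved stay in $s/2\le|x|\le R$. By \eqref{W}, the left side of \eqref{slow} is at most
\[
(s/2)^{-Q}\Big(Y(t')+\eps2^Q\int_{t'}^tY(\tau)\,d\tau\Big).
\]
We conclude by Lemma \ref{lem:seed} and the monotonicity of $\overline Y$.
\end{proof}

\section{Ill-posedness theory of the BGK model}

Theorems \ref{thm:1} and \ref{thm:2} both follow from the next result, which says that the building block accelerates a definite amount of gas from speed $1$ to speed $\sqrt R$.

\begin{theorem}\label{thm:cascade}
There exists $n_0(N)$ with the following property. If $n\ge n_0$ and $n/2\le J\le\eps^{-\gamma}$, then every admissible solution $F$ satisfies
\[
\int_{B_{2R}}\int_{|v|\ge\sqrt R}|v|^3F(t)\,dvdx>R^{-Q-1}\qquad\text{for some }t\in[0,J].
\]
\end{theorem}

We first derive the main theorems from it.

\begin{proof}[\textbf{Proof of Theorems \ref{thm:1} and \ref{thm:2}}]
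We attach the index $n$ to the objects of Section 3.1, and choose
\[
J_n=n/2\quad\text{for Theorem \ref{thm:1}},\qquad J_n=e^{\gamma n}\quad\text{for Theorem \ref{thm:2}}.
\]
In both cases $\eps_nJ_n\to0$. Let $U_n$ be the ball of radius $2\eps_nR_n$ about a point $x_n$, and let $n_1$ be large. In the first case the radii $2e^{-n/2}$ are summable, so we can place the balls $U_n$, $n\ge n_1$, disjointly in a compact subset of $U$. In the second case we take $x_n=(4R_n,0,\dots,0)$, and the balls are again disjoint. Define
\[
f_0(x,v)=\sum_{n\ge n_1}R_n^{-4Q_n}(S+D_n)\Big(\frac{x-x_n}{\eps_n},v\Big).
\]
The $n$-th term is supported in $U_n\times\{|v|\le1\}$. Each of $\theta_n^{-1}$, $\eps_n^{-1}$ and $Q_nJ_n$ is $R_n^{o(Q_n)}$. Hence, by \eqref{block}, the $C^l$ norm of the $n$-th term is at most $R_n^{-(1-o(1))Q_n}$ for each fixed $l$. Since $Q_n\to\infty$, it follows that $f_0\in C_c^\infty$ in the first case and that $f_0$ is a Schwartz function in the second.

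Let $f$ be a solution as in the theorems, extended periodically if $\Omega=\T^N$. Fix $0<t\le t_*$, and take $n$ so large that $\eps_nJ_n\le t$. Then
\[
F(\tau,x,v)=R_n^{4Q_n}f(\eps_n\tau,x_n+\eps_nx,v)
\]
is admissible with $P=0$. Put $V_n=\sqrt{R_n}$. By Theorem \ref{thm:cascade}, there is $t_n\le t$ such that
\[
\int_{U_n}\int_{|v|\ge V_n}|v|^3f(t_n)\,dvdx\ge\eps_n^NR_n^{-5Q_n-1}\ge V_n^{-12Q_n}.
\]
By the first term of \eqref{Duh}, at least a fraction $e^{-t}$ of these particles keeps its velocity until time $t$. At that time they satisfy $|x-x_n|\le(1+t)|v|^2$, where $|x-x_n|$ is the distance in $\Omega$. On the set where this holds and $|v|\ge1$,
\[
|v|^3\le C_t|v|^{3N+6}\langle x-x_n\rangle^{-N-1}\langle v\rangle^{-N-1}.
\]
The product of the last two factors is bounded in every mixed Lebesgue space, uniformly in $n$. Let $\Lambda=\Lambda_{\T}$ in the first case and $\Lambda=\Lambda_{\R}$ in the second. The function $|v|^{3N+6}e^{-a\Lambda(v)}$ is decreasing for large $|v|$. So H\"older's inequality gives, for large $n$,
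\begin{equation}\label{lower}
\big\|e^{a\Lambda}f(t)\big\|_X\ge c_t\exp\big(a\Lambda(V_n)-(12Q_n+3N+6)\log V_n\big).
\end{equation}

In the first case $n=4\log V_n$, and in the second $n=50N\log(2\log V_n)$. By \eqref{param}, we get respectively
\[
12Q_n\log V_n=(480+o(1))\Lambda_{\T}(V_n),\qquad12Q_n\log V_n=(6000N+o(1))\Lambda_{\R}(V_n).
\]
Thus the right side of \eqref{lower} tends to infinity. This proves Theorem \ref{thm:1} (1) and Theorem \ref{thm:2}.

For Theorem \ref{thm:1} (2), fix a large $n$. The rescaling of $f^\nu$ is admissible with $P=\nu R_n^{4Q_n}e^{-|v|^2}$ once $\nu$ is small. So \eqref{lower} holds for $f^\nu$ for all small $\nu$, with $c_t$ independent of $\nu$ and $n$. We let $\nu\to0$ and then $n\to\infty$.
\end{proof}

It remains to prove Theorem \ref{thm:cascade}, and we outline the argument first. We assume \eqref{H} and look at a time when $Y$ nearly touches $\overline Y$, as in classical growth lemmas of Borel type. At that time, a substantial part of $Y$ is carried by a beam of some speed $r$. The beam was emitted by hot Maxwellians, so its density varies slowly compared with $\sigma$, and the two densities agree on a sizable set. After checking that no other particles dominate there, we find that the temperature is at least $cr^2$. Lemma \ref{lem:emit} then pushes $Y$ above $\overline Y$, which is impossible.

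\begin{proof}[Proof of Theorem \ref{thm:cascade}]
Suppose that \eqref{H} holds, so that the lemmas of Section 3 apply.

\medskip
\noindent\textit{(i) Selection of a beam.}
Choose $t_0\in[0,J]$ with $Y(t_0)\ge\overline Y(t_0)/2$. By Lemmas \ref{lem:loc} and \ref{lem:seed}, $\eps^{-t_0}\le\overline Y(t_0)\le CR^Q$. Hence $nt_0\le QJ+C$, and so $t_0\le J/2$. We put $t_1=t_0+\gamma$ and $I=[t_0,t_1]$.

By Lemma \ref{lem:loc}, the region $|z|\le n^{1/10}$ contributes at most $Cn^{Q/10}=C\eps^{-1}$ to $Y(t_0)$, and the region $|z|\ge R^{2/3}$ contributes at most $1$. Both are negligible compared with $\overline Y(t_0)\gtrsim\eps^{-2}$. The remaining region is covered by at most $2J\le2\eps^{-\gamma}$ dyadic shells. So there is $r\in[n^{1/10},R^{2/3}]$ such that
\[
\iint_{r\le|z|\le2r}WF(t_0)\,dxdv\gtrsim\eps^\gamma\,\overline Y(t_0)r^{-Q}.
\]
By \eqref{slow} with $s=r$, the part of this integral where $|v|\le r/2$ is negligible. Consequently,
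\begin{equation}\label{beam}
\int_{B_{2r}}\int_{r/2\le|v|\le2r}F(t_0)\,dvdx\gtrsim\eps^\gamma m,\qquad\text{where }m=\overline Y(t_0)r^{-Q-2}.
\end{equation}
We record that
\begin{equation}\label{m}
R^{-Q}\le m\le CR^Q,\qquad\overline Y(t)\le\overline Y(t_1)=\eps^{-\gamma}mr^{Q+2}\quad\text{for }t\le t_1.
\end{equation}

Let $b=\gamma r/256$, and define the annuli
\[
A_0=\{32b\le|x|\le3r\},\qquad A_1=\{16b\le|x|\le4r\},\qquad A_2=\{8b\le|x|\le5r\}.
\]
They are contained in $\{21\le|x|\le R/4\}$. Take a Lipschitz function $0\le\psi(v)\le1$, supported in $2b\le|v|\le2nr$ and equal to $1$ on $4b\le|v|\le nr$, with $|\nabla\psi|\le C/r$. We define the density of the beam by
\[
h(t,x)=\int\psi(v)F(t,x,v)\,dv.
\]
Under free transport, a particle counted in \eqref{beam} stays in $B_{3r}$ during $I$, and it spends a time at most $\gamma/2$ in $B_{32b}$. From the first term of \eqref{Duh} and from \eqref{fast}, we obtain
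\begin{equation}\label{hmass}
\int_I\int_{A_0}h\,dxdt\gtrsim\eps^\gamma m,\qquad\int_{B_R}h(t)\,dx\lesssim\eps^{-\gamma}m\quad\text{for }t\in I.
\end{equation}

\medskip
\noindent\textit{(ii) The density of the beam varies slowly.}
We claim that
\begin{equation}\label{transl}
\int_I\int_{A_0}|h(t,x+\eta)-h(t,x)|\,dxdt\lesssim\eps^{3\gamma}m\qquad\text{whenever }|\eta|\le\eps^{10\gamma}r.
\end{equation}

Let $I'=[(t_0-1)_+,t_1]$. Particles emitted during $I'$ from $B_{R/2}$ with $|v|\le2nr$ lie in $B_R$ at time $t_1$. Hence \eqref{Duh} and \eqref{fast} give
\begin{equation}\label{source}
\eps\int_{I'}\int_{B_{R/2}}\int_{2b\le|v|\le2nr}\M(F)\,dvdyd\tau\lesssim\eps^{-\gamma}m.
\end{equation}
Set $\Phi(\tau,y,v)=\psi(v)\M(F)(\tau,y,v)\one_{|y|\le R/2}\one_{E(\tau,y)<b^2}$. For $t\in I$, let
\[
h_1(t,x)=\eps\int_{(t-1)_+}^{(t-\eps^{5\gamma})_+}e^{-\eps(t-\tau)}\int\Phi(\tau,x-(t-\tau)v,v)\,dvd\tau.
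\]
We apply \eqref{Duh} with $t'=(t-1)_+$ for $x\in B_{R/4}$. The characteristics involved stay in $B_{R/2}$, and $h-h_1$ is non-negative and bounded by the sum of three contributions. We estimate them in $L^1(I\times B_{R/4})$.
\begin{itemize}
\item The term containing $F(t')$ is $\lesssim\sup_{t\in I}Y(t')r^{-Q-2}\le\eps^{1-\gamma}m$, by Lemma \ref{lem:seed}.
\item The emission from points where $E\ge b^2$ is $\lesssim\eps^{1-\gamma}m$, by \eqref{fast}.
\item The emission at times $\tau\ge t-\eps^{5\gamma}$ is $\lesssim\eps^{5\gamma}\eps^{-\gamma}m$, by \eqref{source} and Fubini's theorem.
\end{itemize}
Therefore
\begin{equation}\label{hh1}
\|h-h_1\|_{L^1(I\times B_{R/4})}\lesssim\eps^{4\gamma}m.
\end{equation}

To differentiate $h_1$, we transfer regularity from $v$ to $x$ along free transport, a standard device which also underlies the mixture lemma of \cite{LY}. For $s>0$,
\[
\int\Phi(\tau,x-sv,v)\,dv=s^{-N}\int\Phi\Big(\tau,y,\frac{x-y}s\Big)dy.
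\]
It follows that
\[
\|\nabla_xh_1(t)\|_{L^1_x}\le\eps^{-5\gamma}\,\eps\int_{I'}\|\nabla_v\Phi(\tau)\|_{L^1_{y,v}}\,d\tau.
\]
Where $E<b^2$ and $|v|\ge2b$, we have $|v-u|\ge b$. Writing $\xi=|v-u|^2/T$, we thus get
\[
|\nabla_v\Phi|\le Cr^{-1}(1+\xi)\M(F)\one_{|y|\le R/2}\one_{2b\le|v|\le2nr}.
\]
Where $\xi\le24QJ$, we use \eqref{source} and $QJ\lesssim\eps^{-\gamma}$. For the rest, the Gaussian tail bound gives
\[
\int_{\xi\ge24QJ}(1+\xi)\M(F)\,dv\le Ce^{-6QJ}\rho=CR^{-6Q}\rho.
\]
The integral of this over $B_{R/2}$ is at most $CR^{-2Q}\le m$, by Lemma \ref{lem:loc} and \eqref{m}. Altogether,
\[
\|\nabla_xh_1(t)\|_{L^1_x}\lesssim\eps^{-7\gamma}mr^{-1}.
\]
Together with \eqref{hh1}, this proves \eqref{transl}.

\medskip
\noindent\textit{(iii) The beam meets a matching density.}
Let
\[
\ell_-=\eps^{2\gamma}mr^{-N},\qquad\ell_+=\eps^{-(10N+2)\gamma}mr^{-N}.
\]
By \eqref{rel} and \eqref{m}, we have $R^{-Q-N-1}\le\ell_-\le\ell_+\le R^{2Q}$. We will find a set $G_0\subset I\times A_1$ such that
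\begin{equation}\label{G0}
\ell_-\le\sigma\le2\ell_+\quad\text{and}\quad\frac\sigma4\le h\le2\sigma\quad\text{on }G_0,\qquad\iint_{G_0}\sigma\,dxdt\gtrsim\eps^{2\gamma}m.
\end{equation}

The part of $I\times A_0$ where $h<\ell_-$ contributes at most $C\eps^{2\gamma}m$ to $\iint h$. Let $\bar h(t,x)$ be the average of $h(t,x+\eta)$ over $|\eta|\le\eps^{10\gamma}r$. By \eqref{hmass}, $\bar h\lesssim\eps^\gamma\ell_+$ on $I\times A_0$, so $\bar h\le\ell_+/2$. Thus $h\le2|h-\bar h|$ wherever $h>\ell_+$, and this part contributes $\lesssim\eps^{3\gamma}m$ by \eqref{transl}. In view of \eqref{hmass}, the set
\[
K=\{(t,x)\in I\times A_0:\ell_-\le h(t,x)\le\ell_+\}
\]
satisfies $\iint_Kh\gtrsim\eps^\gamma m$.

Fix $x\in A_0$ and $\ell\in[\ell_-,\ell_+]$. As a function of $\log|y|$, the function $\log\sigma(y)$ has period $2\pi\eps^{11\gamma}$, range $[-3QJ,3QJ]$ and Lipschitz constant $3QJ\eps^{-11\gamma}$. Hence $\ell\le\sigma\le2\ell$ on a fraction at least $c/(QJ)$ of each period. The ball $|y-x|\le\eps^{10\gamma}r$ contains a box in polar coordinates of comparable volume, on which $\log|y|$ runs through an interval of length at least $c\eps^{10\gamma}$. This interval covers many periods. So the proportion of $\eta\in B_{\eps^{10\gamma}r}$ with $\ell\le\sigma(x+\eta)\le2\ell$ is at least $c/(QJ)\gtrsim\eps^\gamma$.

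We apply this with $\ell=h(t,x)$ for $(t,x)\in K$. By Fubini's theorem, there is one $\eta\in B_{\eps^{10\gamma}r}$ for which
\[
K_\eta=\{(t,x)\in K:h(t,x)\le\sigma(x+\eta)\le2h(t,x)\}
\]
satisfies $\iint_{K_\eta}h\gtrsim\eps^{2\gamma}m$. Remove from $K_\eta$ the points where $|h(t,x+\eta)-h(t,x)|>h(t,x)/2$. By \eqref{transl}, this lowers the integral by $\lesssim\eps^{3\gamma}m$. The translate by $\eta$ of the remaining set satisfies \eqref{G0}.

\medskip
\noindent\textit{(iv) Other slow particles are negligible.}
We separate the part of the cold gas that has not relaxed:
\[
F(t,x,v)=e^{-\eps t}D(x-tv,v)+g(t,x,v).
\]
Then $g\ge0$ and $\cD g=\eps(\M(F)-g)$, and $g(0)=P$ for $x\in A_2$. Put
\[
\rho_d=e^{-\eps t}\int D(x-tv,v)\,dv,\qquad\rho_s=\int_{|v|\le4b}g\,dv.
\]
Since $\theta J\le\eps J\le\eps^{1-\gamma}$, \eqref{sigma} gives
\begin{equation}\label{dust}
\sigma/2\le\rho_d\le2\sigma\qquad\text{on }[0,J]\times A_2.
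\end{equation}

We need to show that slow particles do not flow from the dense layers of $\sigma$ into $G_0$. For this, define
\[
\chi=\min\big\{1,b^{-1}(\operatorname{dist}(x,A_2^c)-\eps t)_+\big\},\qquad\varphi=\frac{\chi}{\sqrt{\sigma+\ell_-}},\qquad H(t)=\int\varphi^2\rho_s\,dx.
\]
For $t\le J$, the cutoff $\chi$ is supported in $A_2$ and equals $1$ on $A_1$. By \eqref{W}, we have $\cD\chi\le b^{-1}W^{1/2}\one_{A_2}$ and $|v|\le\eps+W^{1/2}$. Combining these with \eqref{sigma} gives
\[
\cD\varphi\le C^Q\eps^{-12\gamma}\big(\eps\varphi+r^{-1}\ell_-^{-1/2}W^{1/2}\one_{A_2}\big).
\]
By Young's inequality and $J\le\eps^{-\gamma}$,
\[
\cD(\varphi^2)\le J^{-1}\varphi^2+C^Q\eps^{-25\gamma}r^{-2}\ell_-^{-1}W\one_{A_2}.
\]
We take $\phi=\varphi^2\one_{|v|\le4b}$ in \eqref{weak}. Since $g\le F$ and $\int_{|v|\le4b}\M(F)\,dv\le\rho$, we obtain for almost every $t\le t_1$
\begin{equation}\label{Hode}
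H'\le\frac HJ+C^Q\frac{\eps^{-25\gamma}}{r^2\ell_-}\int_{A_2}\int_{|v|\le4b}WF\,dvdx+\eps\int\varphi^2(\rho-\rho_s)\,dx.
\end{equation}

By \eqref{slow} with $s=8b$ and by \eqref{m}, the double integral is $\lesssim\eps^{1-\gamma}mr^2$. So the second term on the right of \eqref{Hode} is $\lesssim\eps^{1-28\gamma}r^N$. Moreover, $\rho-\rho_s\le\rho_d+\int_{|v|>4b}F\,dv$. By \eqref{dust} and \eqref{fast}, the third term is
\[
\lesssim\eps\big(r^N+\eps^{-\gamma}m/\ell_-\big)\lesssim\eps^{1-3\gamma}r^N.
\]
Finally, $H(0)\le R^{-2Q}/\ell_-\le\eps$. Since $t_1\le J\le\eps^{-\gamma}$, Gr\"onwall's inequality yields
\[
H(t)\lesssim\eps^{1-29\gamma}r^N\qquad\text{for }t\le t_1.
\]
On $G_0\cap\{\rho_s>\sigma\}$, we have $\varphi^2\rho_s\ge1/2$ and $\sigma\le2\ell_+$. Therefore
\begin{equation}\label{bad1}
\iint_{G_0\cap\{\rho_s>\sigma\}}\sigma\,dxdt\le4\ell_+\sup_IH\lesssim\eps^{1-(10N+31)\gamma}m\le\eps^{3\gamma}m,
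\end{equation}
where the last step uses $(10N+34)\gamma\le1$.

\medskip
\noindent\textit{(v) Heating and conclusion.}
Let $\rho_\infty=\int_{|v|\ge nr}F\,dv$. On $G_0$ we have $\sigma\le2\rho$ by \eqref{dust}. Hence \eqref{fast} with $s=nr$ and \eqref{rel} give
\begin{equation}\label{bad2}
\iint_{G_0\cap\{\rho_\infty>\sigma\}}\sigma\,dxdt+\iint_{G_0\cap\{E\ge n^2r^2\}}\sigma\,dxdt\lesssim\eps^{-\gamma}n^{-Q}m\le\eps^9m.
\end{equation}
Let $G$ be what remains of $G_0$ after removing the three sets in \eqref{bad1} and \eqref{bad2}. By \eqref{G0}, we have $\iint_G\rho\gtrsim\eps^{2\gamma}m$. On $G$,
\[
E\le n^2r^2\le R^{3/2},\qquad\rho\le\rho_d+\rho_s+h+\rho_\infty\le6\sigma.
\]

At a point of $G$, the distribution $F$ has mass at least $\rho_d\ge\sigma/2$ in $\{|v|\le b\}$, and mass at least $h\ge\sigma/4$ in $\{|v|\ge2b\}$. One of these two sets is at distance at least $b/2$ from $u$. Thus $N\rho T\ge\sigma b^2/16$, and so
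\[
T\ge\frac{b^2}{96N}=cr^2\qquad\text{on }G.
\]
Lemma \ref{lem:emit} and \eqref{m} now give
\[
Y(t_1)\gtrsim\eps^{-3+2\gamma}mr^{Q+2}=\eps^{-3+3\gamma}\,\overline Y(t_1).
\]
For large $n$, this contradicts $Y(t_1)\le\overline Y(t_1)$. Hence \eqref{H} fails.
\end{proof}

\section{Moment propagation theory of the BGK model}

In this section, we prove Theorem \ref{thm:3}. Here $f$ is any solution of \eqref{BGK} on $[0,t_*]$, $k$ is a free integer parameter, and
\[
\mu_k(t)=\iint|v|^{2k}f(t)\,dxdv.
\]
Integrating \eqref{mild} shows that the mass $\mu_0$ is constant. The next lemma says that, on the torus, the large factor $(k+1)^k$ in Lemma \ref{lem:Psi} matters only for recently emitted particles.

\begin{lemma}\label{lem:mix}
Let $k$ be large in terms of $N$, and let $\Psi=\Psi_{k,A}$. Let $(\ell_x)_{x\in\T^N}$ be affine functions with bounded measurable coefficients such that $\ell_x\le\Psi$ on $[0,\infty)$. Then, for every Maxwellian $\M$ with parameters $\rho,u,T$, every $y\in\T^N$ and every $s>0$,
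\[
\int\ell_{y+sv}(|v|^2)\M(v)\,dv\le3\rho\,\Psi(E)+\rho\Big(\frac{9Nk^4}{s^2}\Big)^k.
\]
\end{lemma}
\begin{proof}
\textit{(i) The case $s^2T\le k$.} Write $v=u+\sqrt TZ$. Either $\sqrt T|Z|\le|u|/(2k)$, in which case $|v|^2\le(1+\frac1{2k})^2E$, or else $|v|\le(2k+1)\sqrt T|Z|$. By \eqref{dil},
\[
\Psi(|v|^2)\le3\Psi(E)+(9k^2T)^k|Z|^{2k}.
\]
We take expectations and use \eqref{gauss}.

\textit{(ii) The case $s^2T>k$.} Let $p_0$ and $p_2$ be the densities of the images of $\M\,dv$ and $|v|^2\M\,dv$ under the map $v\mapsto y+sv\in\T^N$. Their means are $\rho$ and $\rho E$. For $\xi\in\R^N$,
\[
\Big|\int e^{i\xi\cdot v}\M\,dv\Big|=\rho e^{-T|\xi|^2/2},
\]
\[
\Big|\int e^{i\xi\cdot v}|v|^2\M\,dv\Big|=\rho\,\big|E+2iTu\cdot\xi-T^2|\xi|^2\big|e^{-T|\xi|^2/2}\le2\rho E(1+T|\xi|^2)e^{-T|\xi|^2/2}.
\]
The non-zero Fourier modes of $p_0$ and $p_2$ correspond to $\xi=2\pi sj$ with $j\in\mathbb Z^N\setminus\{0\}$, for which $T|\xi|^2\ge4\pi^2k|j|^2$. Summing over $j$, we get for large $k$
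\[
|p_0-\rho|\le\frac{\rho}{2k+1},\qquad|p_2-\rho E|\le\frac{\rho E}{2k+1}.
\]
Hence $p_2/p_0\le(1+1/k)E$. Since $\ell_x$ is affine, the integral to be estimated equals
\[
\int_{\T^N}p_0\,\ell_x(p_2/p_0)\,dx\le\rho\,\Psi\big((1+1/k)E\big)\le3\rho\,\Psi(E).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:mom}
On $\R^N$ or $\T^N$, for every $k\ge1$,
\begin{equation}\label{momR}
\mu_k(t)\le\exp\big((k+1)^kt\big)\mu_k(0).
\end{equation}
On $\T^N$, for $k$ large in terms of $N$,
\begin{equation}\label{momT}
\mu_k(t)\le3(k+1)^ke^{6t}\big(\mu_k(0)+\Gamma_k\mu_0\big),\qquad\Gamma_k=\big(36Nk^4(k+1)^{2k}\big)^k.
\end{equation}
\end{proposition}
\begin{proof}
Let $\Psi=\Psi_{k,A}$ and $\Theta(t)=\int\rho\,\Psi(E)\,dx$. Since $\Psi$ grows linearly, $\Theta$ and $\iint\Psi(|v|^2)f$ are bounded on $[0,t_*]$. By \eqref{mild} and Lemma \ref{lem:Psi},
\begin{equation}\label{trunc}
\Theta(t)\le\iint\Psi(|v|^2)f(t)\,dxdv\le\mu_k(0)+(k+1)^k\int_0^te^{-(t-\tau)}\Theta(\tau)\,d\tau.
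\end{equation}
Gr\"onwall's inequality and the limit $A\to\infty$ give \eqref{momR}.

Now let $\Omega=\T^N$. Fix $t$, and let $\ell_x$ be the tangent line to $\Psi$ at $E(t,x)$. It lies below $\Psi$, and its coefficients are bounded because $\Psi$ is affine on $[A,\infty)$. By \eqref{mild},
\[
\Theta(t)=\iint\ell_x(|v|^2)f(t)\,dxdv\le\mu_k(0)+\int_0^te^{-s}\iint\ell_{y+sv}(|v|^2)\M(f)(t-s,y,v)\,dvdyds.
\]
We use Lemma \ref{lem:Psi} for $s\le\frac12(k+1)^{-k}$ and Lemma \ref{lem:mix} for larger $s$. With $\Theta^*(t)=\sup_{\tau\le t}\Theta(\tau)$, this gives
\[
\Theta^*(t)\le\mu_k(0)+\frac12\Theta^*(t)+3\int_0^t\Theta^*(\tau)\,d\tau+\Gamma_k\mu_0.
\]
Hence $\Theta^*(t)\le2e^{6t}(\mu_k(0)+\Gamma_k\mu_0)$. We insert this in \eqref{trunc} and let $A\to\infty$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:3}}]
Fix $a'$ with $a<a'<\min\{a_0,a_*\}$. Let $V$ be large and $L=\log V$. We will choose $k=k(V)$ such that, uniformly for $t\le t_*$,
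\begin{equation}\label{tailbound}
\iint_{|v|\ge V}f(t)\,dxdv\le e^{-2kL}\mu_k(t)\le\exp\big(-(a'-o(1))\Lambda(V)\big)\qquad\text{as }V\to\infty.
\end{equation}
Since $\Lambda(2V)/\Lambda(V)\to1$ and $\Lambda(V)\ge\log V$, the theorem then follows by summing over dyadic values of $V$.

Write $\Lambda(e^s)=s\,\omega(s)$ for $s\ge20$, so that $\omega$ is increasing. By the assumption on $f_0$,
\begin{equation}\label{init}
\mu_k(0)\le\big\|e^{a_0\Lambda}f_0\big\|_{L^1_{x,v}}e^{\Xi_k},\qquad\Xi_k=\sup_{s\ge20}s\big(2k-a_0\omega(s)\big).
\end{equation}

\noindent\textit{(i) The case $\Omega=\R^N$.} Here $\omega(s)=\log s/\log\log s$. Take $k=\lfloor a'\omega(L)/2\rfloor$, so that $2kL=(a'+o(1))\Lambda(V)$. Since $a'<2$,
\[
(k+1)^k=L^{a'/2+o(1)}=o(L).
\]
Fix $\lambda$ with $a'/a_0<\lambda<1$. For $s\ge L^\lambda$ and $L$ large, we have $a_0\omega(s)\ge2k$. Hence $\Xi_k\le2kL^\lambda=o(L)$. By \eqref{momR} and \eqref{init}, $\mu_k(t)\le e^{o(L)}$, and \eqref{tailbound} follows.

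\medskip
\noindent\textit{(ii) The case $\Omega=\T^N$.} Here $\omega(s)=s/\log s$. Take $k=\lfloor a'\omega(L)\rfloor$, so that
\[
2kL=(2a'+o(1))\Lambda(V),\qquad k^2\log k=(a'^2+o(1))\Lambda(V).
\]
For large $k$, the expression defining $\Xi_k$ is negative when $s\ge k(\log k)^2$. For smaller $s$ we have $\log s\le(1+o(1))\log k$, and maximizing a quadratic polynomial gives $\Xi_k\le(a_0^{-1}+o(1))k^2\log k$. Also, $\log\Gamma_k=(2+o(1))k^2\log k$. By \eqref{momT} and \eqref{init},
\[
\mu_k(t)\le\exp\Big(\big(\max\{2,a_0^{-1}\}\,a'^2+o(1)\big)\Lambda(V)\Big)\le\exp\big((a'+o(1))\Lambda(V)\big).
\]
This gives \eqref{tailbound} and completes the proof.
\end{proof}

\end{document}
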